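\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Soc}{Soc}
\newcommand{\WL}[1]{\mathrm{WL}^{2}_{\mathrm{#1}}}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\title[Identifying Semisimple Groups in Two Rounds]{On Identifying Groups without Abelian Normal Subgroups in Two Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grochow and Levet (\emph{Log. Methods Comput. Sci.}, 2025) proved that Hella's $2$-ary bijective pebble game identifies every finite group without Abelian normal subgroups, using $7$ pebbles and $7$ rounds. In this paper, we give a one-page proof of their theorem, which also lowers the bounds to $4$ pebbles and $2$ rounds. After one move by Spoiler, every bijection that Duplicator can safely play is already an isomorphism. Beyond textbook group theory, the proof uses only the fact that finite simple groups are $2$-generated, as the original does.
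\end{abstract}

\maketitle

\section{Introduction}

One way to measure the complexity of a finite structure is to ask how large a logic is needed to describe it up to isomorphism. Such questions can often be recast as games, in which Spoiler tries to expose a difference between two structures and Duplicator tries to hide it. Hella \cite{Hel89,Hel96} gave a hierarchy of these games. At level $q$, Duplicator commits to a bijection in each round and Spoiler tests it on $q$ elements. This corresponds to first-order logic with all generalized quantifiers of arity $q$. Level $1$ matches counting logic and the Weisfeiler--Leman (WL) algorithm \cite{CFI92,Hel96}, whose study on groups was developed by Brachter \& Schweitzer \cite{BS20}. Level $3$ identifies every finite group at once, because Spoiler can test an equation $ab=c$.

Grochow \& Levet \cite{GL23,GL25} took up level $2$. Their main theorem \cite[Thm.~1.1]{GL25} concerns \emph{semisimple} (or Fitting-free) groups, that is, finite groups with no nontrivial Abelian normal subgroup. It says that $7$ pebbles and $7$ rounds let Spoiler distinguish such a group from any non-isomorphic group. The game has two versions, which differ in the winning condition (Section~\ref{sec:game}). They prove these bounds for Version~II, and their comparison of the versions then gives $9$ pebbles and $8$ rounds for Version~I.

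\medskip\noindent\textbf{Main Results.} We give a short proof of this theorem, with smaller constants.

\begin{thm}\label{thm:main}
Let $G$ be a semisimple group, and let $H$ be any finite group with $G\not\cong H$. Then Spoiler wins the $2$-ary Version~II game on $G$ and $H$ with $4$ pebbles in $2$ rounds. He wins the $2$-ary Version~I game with $6$ pebbles in $3$ rounds.
\end{thm}

The proof in \cite[\S4]{GL25} recovers the structure of $H$ in stages. It shows that $H$ must be semisimple, and then that Duplicator must respect the simple factors of the socle, the number of nontrivial coordinates of each socle element, the multiplication in the socle, and the conjugation action. Each stage has its own strategy for Spoiler, and the later strategies call the earlier ones while Duplicator keeps changing her bijection.

We replace all of these stages by an argument about a single bijection $f$. Spoiler first pebbles two elements $x,y$, chosen so that any two simple factors of the socle lie in a subgroup $\langle x,y,u\rangle$ with just one more generator (Lemma~\ref{lem:two}). One pebble on $u$ then controls both an element $s$ of a simple factor and its conjugate $gsg^{-1}$, which leaves the other pebble free for $g$. So $f$ must respect conjugation on the simple factors. As this action of $G$ is faithful, $f$ is an isomorphism (Proposition~\ref{prop:iso}). We never need to examine the structure of $H$.

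Several ingredients come from earlier work. Our opening move is that of Grochow \& Levet, who also use one pebble on a product of elements from two factors \cite[\S4.2]{GL25}. The first step of Proposition~\ref{prop:iso} is a form of the familiar principle that Duplicator must respect the subgroup generated by the pebbled elements (cf.\ \cite{BS20}). The last step is the standard way to recover a semisimple group from its action on the socle (cf.\ \cite[\S3]{CH03}, \cite[Lemma~3.1]{BCGQ11}). What we add is Lemma~\ref{lem:two}, and the observation that it settles the game in the second round.

\medskip\noindent\textbf{Further Related Work.} Semisimple groups given by multiplication tables admit a polynomial-time isomorphism test, due to Babai, Codenotti, \& Qiao \cite{BCQ12} and building on \cite{BCGQ11}. Grochow, Johnson, \& Levet \cite{GJL25} improved this to $\mathsf{AC}^3$. At level $1$ of Hella's hierarchy, Brachter \cite{Bra23} showed that semisimple groups of order $n$ have WL-dimension $O(\log\log n)$, and \cite{GJL25} showed that $O(\log\log n)$ variables suffice even without counting. For a constant bound at level $2$, we know of no earlier proof other than that of \cite{GL23,GL25}.

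\section{Preliminaries}

\subsection{Groups}

All groups are finite. We write $\cj{g}{s}=gsg^{-1}$, so that $\cj{gh}{s}=\cj{g}{(\cj{h}{s})}$. The \emph{socle} $\Soc(G)$ is the product of all minimal normal subgroups of $G$. As in \cite{GL25}, we rely on one consequence of the Classification of Finite Simple Groups.

\begin{thm}[\cite{Ste62,AG84}]\label{thm:gen}
Every non-Abelian finite simple group is generated by two elements.
\end{thm}

\subsection{Pebbling Game}\label{sec:game}

We use the game of \cite[\S2.2]{GL25}. It is played on groups $G$ and $H$ with $k$ pebbles, each of which marks one element of $G$ and one element of $H$ when it is on the board. The board starts empty. If $|G|\neq|H|$, Spoiler wins immediately. Otherwise, a round has three steps.
\begin{enumerate}
\item Spoiler takes one or two pebbles in hand.
\item Duplicator chooses a bijection $f\colon G\to H$.
\item For each pebble in hand, Spoiler chooses some $g\in G$, and the pebble marks $g\mapsto f(g)$.
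\end{enumerate}
Let $a_1\mapsto b_1,\dots,a_\ell\mapsto b_\ell$ be the position at the end of a round.
\begin{itemize}
\item In \emph{Version I}, Spoiler wins unless $a_i=a_j\Leftrightarrow b_i=b_j$ and $a_ia_j=a_t\Leftrightarrow b_ib_j=b_t$ for all $i,j,t$.
\item In \emph{Version II}, Spoiler wins unless the position is a \emph{marked isomorphism}, meaning that it extends to an isomorphism $\langle a_1,\dots,a_\ell\rangle\to\langle b_1,\dots,b_\ell\rangle$.
\end{itemize}
The games with $k$ pebbles and $r$ rounds are denoted $(k,r)$-$\WL{I}$ and $(k,r)$-$\WL{II}$.\footnote{Under another common convention, the position is tested just after step~(1). This costs Spoiler at most one more pebble and one more round, so both bounds of Theorem~\ref{thm:main} remain within $7$ pebbles and $7$ rounds.}

The next lemma is from \cite[\S3.1]{GL25}. It is needed only to transfer our bound to Version~I, and we include a proof.

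\begin{lem}\label{lem:versions}
If Spoiler wins $(k,r)$-$\WL{II}$ on $G$ and $H$, then he wins $(k+2,r+1)$-$\WL{I}$.
\end{lem}

\begin{proof}
Spoiler follows his Version~II strategy until the position $(a_i\mapsto b_i)_i$ is not a marked isomorphism. He then takes the two unused pebbles, and Duplicator chooses $f$. If $f(1)\neq1$, he wins by pebbling $1$. If $f(a_iz)\neq b_if(z)$ for some $i$ and some $z\in G$, he wins by pebbling $z$ and $a_iz$. If neither occurs, then by induction $f(a_{i_1}\cdots a_{i_t})=b_{i_1}\cdots b_{i_t}$ for all sequences of indices. Since the groups are finite, these products exhaust $\langle a_1,\dots,a_\ell\rangle$ and $\langle b_1,\dots,b_\ell\rangle$. So $f$ restricts to an isomorphism between these subgroups that extends the position, a contradiction.
\end{proof}

\section{Identifying Semisimple Groups}

Throughout this section, $G$ is a semisimple group.

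\subsection{Preliminaries}

We recall the textbook description of the socle (see, e.g., \cite[\S3.3]{Rob96}).

\begin{lem}\label{lem:socle}
We have $\Soc(G)=S_1\times\dots\times S_m$, where the $S_i$ are non-Abelian simple groups. The set $X=S_1\cup\dots\cup S_m$ is closed under conjugation by $G$. If $a,b\in G$ satisfy $\cj{a}{s}=\cj{b}{s}$ for all $s\in X$, then $a=b$.
\end{lem}

\begin{proof}
The socle is a direct product of minimal normal subgroups of $G$. Each of these is a direct product of isomorphic simple groups, which are non-Abelian because $G$ is semisimple. The $S_i$ are then exactly the minimal normal subgroups of $\Soc(G)$, so conjugation permutes them. Finally, $b^{-1}a$ lies in the centralizer of $\Soc(G)$, which is normal in $G$. If this centralizer were nontrivial, it would contain a minimal normal subgroup of $G$. That subgroup would both lie in the socle and centralize it, and so would be Abelian.
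\end{proof}

\subsection{Main Results}

We first find the two elements that Spoiler will pebble.

\begin{lem}\label{lem:two}
There are $x,y\in G$ such that, for all $i$ and $j$, some subgroup $\langle x,y,u\rangle$ with $u\in G$ contains both $S_i$ and $S_j$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:gen}, write $S_i=\langle x_i,y_i\rangle$. Put $x=x_1\cdots x_m$ and $y=y_1\cdots y_m$. Then $x$ and $y$ act on $S_i$ by conjugation exactly as $x_i$ and $y_i$ do. So for $1\neq s\in S_i$, the subgroup $\langle x,y,s\rangle$ contains all $S_i$-conjugates of $s$. These generate the simple group $S_i$, and hence $S_i\leq\langle x,y,s\rangle$. This settles the case $i=j$.

Let $i\neq j$. A non-Abelian simple group does not have prime-power order, so we can choose $s\in S_i$ and $t\in S_j$ of distinct prime orders. As $s$ and $t$ commute, both are powers of $u=st$. By the previous paragraph, $\langle x,y,u\rangle$ contains $S_i$ and $S_j$.
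\end{proof}

We now show that once $x$ and $y$ are pebbled, a bijection that survives every placement of two more pebbles is an isomorphism.

\begin{prop}\label{prop:iso}
Let $x,y$ satisfy the conclusion of Lemma~\ref{lem:two}. Let $H$ be any group, let $x',y'\in H$, and let $f\colon G\to H$ be a bijection. Suppose that for all $u,g\in G$ there is a homomorphism
\[
\varphi_{u,g}\colon\langle x,y,u,g\rangle\to H
\qquad\text{with}\qquad
(x,y,u,g)\mapsto(x',y',f(u),f(g)).
\]
Then $f$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: $\varphi_{u,g}$ agrees with $f$ on $\langle x,y,u\rangle$.} Let $z\in\langle x,y,u\rangle$. The homomorphisms $\varphi_{u,g}$ and $\varphi_{u,z}$ agree at $x$, $y$ and $u$, so they agree at $z$. Thus $\varphi_{u,g}(z)=\varphi_{u,z}(z)=f(z)$.

\smallskip
\emph{Step 2: $f$ respects conjugation on $X$.} Let $g\in G$ and $s\in X$. Then $\cj{g}{s}\in X$ as well, so by Lemma~\ref{lem:two} some subgroup $\langle x,y,u\rangle$ contains both $s$ and $\cj{g}{s}$. By Step~1, the homomorphism $\varphi_{u,g}$ agrees with $f$ at these two elements, and by definition it agrees with $f$ at $g$. Therefore
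\begin{equation}\label{eq:conj}
f(\cj{g}{s})=\cj{f(g)}{f(s)}\qquad\text{for all }g\in G,\ s\in X.
\end{equation}

\smallskip
\emph{Step 3: $f$ is a homomorphism.} Let $g,h\in G$. As $f$ is onto, there is $a\in G$ with $f(a)=f(g)f(h)$. For every $s\in X$, three applications of \eqref{eq:conj} give
\[
f(\cj{a}{s})=\cj{f(g)f(h)}{f(s)}=\cj{f(g)}{f(\cj{h}{s})}=f(\cj{gh}{s}).
\]
As $f$ is injective, $\cj{a}{s}=\cj{gh}{s}$ for all $s\in X$. So $a=gh$ by Lemma~\ref{lem:socle}, that is, $f(gh)=f(g)f(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|G|=|H|$. In the first round, Spoiler pebbles the elements $x,y$ of Lemma~\ref{lem:two}; let $x',y'$ be their images. In the second round he takes the other two pebbles, and Duplicator chooses a bijection $f$. Since $G\not\cong H$, Proposition~\ref{prop:iso} gives $u,g\in G$ such that $(x,y,u,g)\mapsto(x',y',f(u),f(g))$ does not extend to a homomorphism on $\langle x,y,u,g\rangle$. Spoiler pebbles $u$ and $g$, and wins $(4,2)$-$\WL{II}$. By Lemma~\ref{lem:versions}, he also wins $(6,3)$-$\WL{I}$.
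\end{proof}

The proof is now complete. A stronger generation theorem saves one more pebble.

\begin{rem}\label{rem:three}
King \cite[Thm.~1]{Kin17} proved that every non-Abelian finite simple group is generated by an involution and an element of prime order. Write $S_i=\langle x_i,t_i\rangle$ with $t_i$ an involution, and put $x=x_1\cdots x_m$. We claim that the conclusion of Lemma~\ref{lem:two} holds with $y=1$.

If a subgroup $L\leq\Soc(G)$ projects onto $S_i$, then $L\cap S_i$ is normal in $S_i$, so it is trivial or all of $S_i$. For $i=j$ we may therefore take $u=t_i$. For $i\neq j$, put $v=x_jt_j$ and $u=t_iv$. Then $L=\langle x,u\rangle$ projects onto $S_i$ and onto $S_j$. We have $v^2\neq1$, since otherwise $S_j=\langle v,t_j\rangle$ would be a quotient of a dihedral group. So $u^2=v^2$ is a nontrivial element of $L\cap S_j$, and $S_j\leq L$. Then $t_i=uv^{-1}\in L$, and $S_i\leq L$ as well.

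Proposition~\ref{prop:iso} now applies with $y=1$ and $y'=1$, and no pebble is needed for $y$. Hence Spoiler wins $(3,2)$-$\WL{II}$ and $(5,3)$-$\WL{I}$.
\end{rem}

\section{Conclusion}

We showed that in the $2$-ary Version~II game on a semisimple group, one move by Spoiler leaves Duplicator with nothing safe to play but an isomorphism. We close with two questions. In view of Remark~\ref{rem:three}, the first asks whether either the number of pebbles or the number of rounds can be lowered again.

\begin{question}
Let $G$ be semisimple, and let $f\colon G\to H$ be a bijection such that $(g,h)\mapsto(f(g),f(h))$ is a marked isomorphism for all $g,h\in G$. Must $G$ and $H$ be isomorphic?
\end{question}

\begin{question}
Can one prove that $O(1)$ pebbles suffice for semisimple groups without using the Classification of Finite Simple Groups?
\end{question}

\end{document}
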